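\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A short proof of the Elliott--R\"odl conjecture on hypertrees\\ in Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Im, Kim, Lee and Methuku showed that a Steiner triple system on $n$ vertices contains every hypertree on $(1-o(1))n$ vertices, as Elliott and R\"odl had conjectured. We give a short proof, in which the hypertree is embedded one edge at a time by a weighted random greedy algorithm. The only result we quote is Azuma's inequality.
\end{abstract}

\section{Introduction}

Which trees must a given host graph contain? The first answer comes from the greedy algorithm, which finds every tree with $k$ edges in a graph of minimum degree $k$. For the complete graph this settles the question, but for its analogue among linear hypergraphs the greedy algorithm is only guaranteed to get halfway.

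A \emph{Steiner triple system} is a $3$-uniform hypergraph in which any two vertices lie in exactly one common edge. A \emph{hypertree} is a $3$-uniform hypergraph that can be grown from a single vertex by repeatedly adding an edge with one old vertex and two new ones. In a Steiner triple system of order $n$, each used vertex may block one of the $(n-1)/2$ edges at the vertex we wish to extend from, so the greedy argument embeds hypertrees with up to about $n/2$ vertices. Spanning hypertrees are too much to ask for, since some systems do not even have a perfect matching~\cite{BH}. Elliott and R\"odl predicted that the truth is asymptotically $n$.

\begin{conjecture}[Elliott and R\"odl~\cite{ER}]\label{conj}
If $\mu>0$ and $t$ is large in terms of $\mu$, then each hypertree on $t$ vertices embeds into each Steiner triple system on at least $(1+\mu)t$ vertices.
\end{conjecture}

They verified this for subdivision trees, and Arman, R\"odl and Sales~\cite{ARS} did so for $d$-ary hypertrees. Conjecture~\ref{conj} was then settled by Im, Kim, Lee and Methuku.

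\begin{theorem}[Im, Kim, Lee and Methuku~\cite{IKLM}]\label{main}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. If $G$ is a Steiner triple system on $n$ vertices and $T$ is a hypertree on at most $(1-\varepsilon)n$ vertices, then $G$ contains a copy of $T$.
\end{theorem}

Their proof, the only earlier one that we know of, builds on the work of Montgomery, Pokrovskiy and Sudakov~\cite{MPS} on rainbow trees. It splits $T$ into polylogarithmically many layers of stars, matchings and bare paths, and splits $V(G)$ into corresponding random parts. It then proves an edge distribution estimate for all pairs of large vertex sets, embeds most of each matching by Pippenger's theorem, and repairs what is left of each layer.

We give a simpler proof of Theorem~\ref{main}. It needs no decomposition into matchings, no random partition, no edge distribution estimate, and no form of Pippenger's theorem or the nibble. These are replaced by one martingale estimate and one second moment calculation.

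\section{An outline of the proof}

We root $T$ and embed it edge by edge. Each vertex $x$ of $G$ carries a weight $w(x)$, initially $1$. To attach a new edge at a vertex $v$, we choose an edge $\{v,x,y\}$ of $G$ with probability proportional to $w(x)w(y)$. The weights of $x$ and $y$ become $0$, and the other weights are scaled up so that each weight is a martingale. The normalising sum should then stay close to $n/2$. If it does, then at each step $1/w(x)$ falls by about $2w(y)/n$ for every unused $x$, where $y$ is the third vertex of the edge through $v$ and $x$. This is $2/n$ on average, so $1/w(x)$ should end near $1-2e(T)/n\ge\varepsilon$. Thus the weights stay bounded, which is just what Azuma's inequality needs to control the normalising sum.

This weighting, the linear recursion for $1/w$, and the device of capping the weights come from the online matching algorithm of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}. Their input is fixed in advance, whereas our vertex $v$ depends on the earlier random choices. We deal with this by controlling the correlations of the weights for all pairs of possible vertices $v$ at once, and deducing that few vertices reach the cap. A different sequential random algorithm was used by Adamaszek, Allen, Grosu and Hladk\'y~\cite{AAGH} to find almost graceful labellings of trees.

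The argument needs that no vertex $v$ is used too often, so vertices of degree more than about $\sqrt n$ are treated first. As in~\cite{IKLM,MPS}, we place them in advance, find oversized disjoint stars at them, and use a random part of each star. Also as in those papers, we join the parts placed in advance to the rest through a small random reservoir. Here $O(\sqrt n)$ paths of length two suffice.

\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and selects the part of $T$ to be placed in advance. Section~\ref{sec:stars} provides the reservoir and the stars. The algorithm and its analysis are in Section~\ref{sec:proof}.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $G$ is a Steiner triple system on a set $V$ of $n$ vertices, and $n$ is large. For distinct $x,y\in V$, let $x\circ y$ be the third vertex of the edge containing them, and put $x\circ x=x$. Then $x\circ y=y\circ x$ and $x\circ(x\circ y)=y$. In particular, $x\mapsto v\circ x$ is a permutation of $V$ for each $v$. The pairs $\{x,v\circ x\}$ with $x\ne v$ form a (graph) matching $M_v$ of size $(n-1)/2$, and no pair lies in two of these matchings.

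We use Azuma's inequality in the following form; see~\cite[Chapter 7]{AS}.

\begin{lemma}[Azuma's inequality]\label{azuma}
Let $X_0,\dots,X_k$ be a martingale with $k\le n$ and $|X_j-X_{j-1}|\le C$ for all $j$. Then
\[
\mathbb P\bigl(|X_k-X_0|\ge n^{2/3}\bigr)\le 2\exp\bigl(-n^{1/3}/(2C^2)\bigr).
\]
\end{lemma}

The \emph{distance} between two vertices of a hypertree is the number of edges on the unique path joining them. In a rooted hypertree, the vertex of an edge nearest to the root is the \emph{parent} of that edge, and the other two are its \emph{children}. Each vertex other than the root is a child of exactly one edge. A \emph{connector} with \emph{top} $a$ and \emph{bottom} $b$ consists of two edges $\{a,a',c\}$ and $\{c,b,b'\}$ whose parents are $a$ and $c$, respectively. We call $c,a',b'$ its \emph{inner} vertices. Further edges may be attached to any of its vertices.

\begin{lemma}\label{core}
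Let $T$ be a rooted hypertree with fewer than $n/2$ edges. Then $T$ contains a subhypergraph $F$ on at most $8\sqrt n$ vertices and a family of vertex-disjoint connectors with the following properties, where an edge is called \emph{ordinary} if it lies neither in $F$ nor in one of these connectors.
\begin{enumerate}[(i)]
\item $F$ contains the root and every vertex that is the parent of more than $\sqrt n$ edges.
\item Each connector meets $V(F)$ exactly in its bottom.
\item $V(T)$ is partitioned into $V(F)$, the triples of inner vertices of the connectors, and the pairs of children of the ordinary edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the at most $\sqrt n$ vertices named in (i) and no edges. While two components of $F$ are joined by a path in $T$ with at most four edges, add this path to $F$. Each addition lowers the number of components and brings at most seven new vertices. So in the end $|V(F)|\le8\sqrt n$, and different components are at distance at least five.

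Call a non-root vertex $b$ of $F$ an \emph{entry} if the edge having $b$ as a child is not in $F$. The component of an entry $b$ consists of $b$ and some of its descendants, so the entries and the root all lie in different components. For each entry $b$, take the first two edges of the path from $b$ to the root as a connector with bottom $b$. Its other four vertices are within distance two of $b$ and are not descendants of $b$. Hence the connectors are vertex-disjoint and (ii) holds. A child of an ordinary edge is not in $F$, as it would then be an entry and the edge would lie in a connector. Since each non-root vertex is a child of exactly one edge, (iii) follows.
\end{proof}

\section{Paths and stars}\label{sec:stars}

The inner vertices of the connectors will be embedded into the following set $R$.

\begin{lemma}\label{reservoir}
There is a set $R\subseteq V$ with $|R|\le2n^{0.9}$ such that, for all distinct $u,v\in V$, at least $n^{0.7}/2$ vertices $x$ satisfy $x,\,u\circ x,\,v\circ x\in R$.
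\end{lemma}

\begin{proof}
Put each vertex into $R$ independently with probability $n^{-0.1}$. Then $|R|$ has mean $n^{0.9}$, and for given $u,v$ the number of suitable $x$ has mean at least $n^{0.7}$. One vertex affects each of these quantities by at most three. Revealing the vertices one at a time, Lemma~\ref{azuma} and a union bound show that with high probability all of them are within $n^{2/3}$ of their means.
\end{proof}

The next lemma is a version of~\cite[Lemma 5.1]{IKLM}, which in turn adapts~\cite[Section 8]{MPS}. We keep their extremal choice, and finish with the count of augmenting paths due to Hopcroft and Karp~\cite{HK}.

\begin{lemma}\label{stars}
Let $\delta>0$ and let $n$ be large in terms of $\delta$. Let $H,Z\subseteq V$ satisfy $|H|\le\sqrt n$ and $|Z|\le\delta n/4$, and let $n_v\ge0$, $v\in H$, be reals with sum at most $(1-\delta)n/2$. Then there are sets $N_v\subseteq M_v$, $v\in H$, with $|N_v|\ge n_v$, whose union is a matching that avoids $Z$.
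\end{lemma}

\begin{proof}
Let $N\subseteq\bigcup_{v\in H}M_v$ be a largest matching that avoids $Z$ and has $|N\cap M_v|\le n_v+n^{1/4}$ for all $v\in H$. We claim that the sets $N_v=N\cap M_v$ work. Suppose that $|N_v|<n_v$ for some $v$, and let $M$ consist of the pairs in $M_v$ that avoid $Z$. Then
\[
|M|-|N|\ge\frac{n-1}2-\frac{\delta n}4-\frac{(1-\delta)n}2-n^{3/4}\ge n^{3/4}.
\]
The components of $M\triangle N$ are alternating paths and cycles, so at least $n^{3/4}$ of them are paths with one more edge in $M$ than in $N$. One such path $P$ has at most $n^{1/4}$ vertices. The matching $N\triangle E(P)$ is larger than $N$ and avoids $Z$. It has at most $n^{1/4}$ new edges, all in $M_v$, and so it contradicts the choice of $N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We may assume $\varepsilon<1$. Put $\delta=\varepsilon/4$. The constants in $O(\cdot)$ depend only on $\delta$.

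Root $T$ anywhere and apply Lemma~\ref{core}. Let $k\le(1-4\delta)n/2$ be the number of ordinary edges. Embed $F$ greedily, working away from the root. This is possible because each of the at most $8\sqrt n$ used vertices blocks at most one pair of any $M_v$. We identify $F$ with its image. Take $R$ from Lemma~\ref{reservoir} and put $Z=V(F)\cup R$, so that $|Z|=O(n^{0.9})$.

Let $H\subseteq V(F)$ be the set of vertices that are the parent of more than $\sqrt n$ ordinary edges, so $|H|\le\sqrt n$. For $v\in H$ let $d_v$ be the number of these edges, and put
\[
d=\sum_{v\in H}d_v,\qquad \alpha=\delta+\frac{2d}n\le1-3\delta .
\]
As $d/\alpha=(1-\delta/\alpha)n/2\le(1-\delta)n/2$, Lemma~\ref{stars} gives sets $N_v\subseteq M_v$, $v\in H$, with $|N_v|\ge d_v/\alpha$, whose union is a matching that avoids $Z$.

\medskip\noindent\textbf{The algorithm.}
List the ordinary edges as $e_1,\dots,e_k$, beginning with the $d$ edges whose parent is in $H$ and continuing in order of the distance of the parent from the root. In step $i$, we let $v_i$ be the image of the parent of $e_i$ and map the children of $e_i$ to a random pair $Q_i\in M_{v_i}$. This pair will avoid $Z$ and all the earlier pairs.

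As soon as the top of a connector has been embedded, we embed its inner vertices. If the top and bottom have images $u$ and $v$, we take the first $x$, in some fixed order, such that $x,u\circ x,v\circ x$ are unused vertices of $R$. Such an $x$ exists by Lemma~\ref{reservoir}, since $F$ and the connectors use $O(\sqrt n)$ vertices of $R$ and each of them excludes at most three choices. As $u\neq v$ and $x\notin\{u,v\}$, the three vertices are distinct, and we map $c,a',b'$ to them in this order. By Lemma~\ref{core}, the parent of $e_i$ is therefore embedded before step $i$, and completing all $k$ steps produces a copy of $T$.

To choose the pairs we maintain weights $w_i\colon V\to[0,\infty)$, starting from $w_0\equiv1$.
\begin{enumerate}[(A)]
\item If $i\le d$, choose $Q_i$ uniformly among the pairs of $N_{v_i}$ not chosen before.
\item If $i>d$, call $x$ \emph{available} if $x\notin Z$ and $0<w_{i-1}(x)\le1/\delta$. Let $S_i$ be the sum of $w_{i-1}(x)w_{i-1}(y)$ over the pairs $\{x,y\}\in M_{v_i}$ of available vertices. If $S_i<(1-\delta)n/2$, \emph{halt}. Otherwise choose $Q_i$ among these pairs, giving $\{x,y\}$ probability $w_{i-1}(x)w_{i-1}(y)/S_i$.
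\end{enumerate}
Let $p_i(x)$ be the probability that $x\in Q_i$, given the earlier steps. In (A) there are always at least $(1-\alpha)|N_{v_i}|\ge\delta\sqrt n$ pairs to choose from, and in (B) we have $p_i(x)=O(1/n)$. So $p_i(x)=O(n^{-1/2})$ in both cases. Set
\begin{equation}\label{update}
w_i(x)=\begin{cases}0&\text{if }x\in Q_i,\\ w_{i-1}(x)/(1-p_i(x))&\text{otherwise.}\end{cases}
\end{equation}
A chosen vertex keeps weight $0$, so the pairs are indeed disjoint. Let $\tau\ge d$ be the number of completed steps, and put $Q_i=\varnothing$, $p_i\equiv0$ and $w_i=w_\tau$ for $\tau<i\le k$. We must show that $\tau=k$ with positive probability.

\medskip\noindent\textbf{The analysis.}
After $j\le d_v$ choices from $N_v$ under (A), the product in~\eqref{update} telescopes, and each vertex in a remaining pair of $N_v$ has weight $(1-j/|N_v|)^{-1}$. Vertices outside the stars keep weight $1$. Hence
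\begin{equation}\label{afterstars}
w_i(x)\le1/(1-\alpha)\le 1/\delta\qquad\text{for all $i\le d$ and $x\in V$.}
\end{equation}
Under (B), a weight that exceeds $1/\delta$ never changes again. So all weights are always at most $2/\delta$.

Write $D_i=w_i-w_{i-1}$. By~\eqref{update}, $D_i(x)$ has mean zero given the earlier steps, and $D_i(x)=p_i(x)w_i(x)$ for $x\notin Q_i$. Moreover, $\sum_xp_i(x)\le2$, and each weight is non-decreasing apart from at most one drop to $0$. Therefore
\begin{equation}\label{increments}
D_i(x)=O(n^{-1/2})\ \text{ if }x\notin Q_i,\qquad
\sum_{x\in V}|D_i(x)|=O(1),\qquad
\sum_{i=1}^k|D_i(x)|=O(1).
\end{equation}
Write $x\sim y$ if some $Q_i$ contains both $x$ and $y$, where $x=y$ is allowed. The first claim says that this is the only significant source of correlation between weights.

\begin{claim}\label{correlation}
With probability $1-o(1)$, the following holds for all $0\le s,t\le k$ and all permutations $\sigma$ of the form $x\mapsto v\circ x$ or $x\mapsto v\circ(u\circ x)$ with $u,v\in V$:
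\begin{equation}\label{key}
\sum_{x\in V}w_s(x)\,w_t(\sigma x)=n+O\bigl(n^{2/3}+|\{x:x\sim\sigma x\}|\bigr).
\end{equation}
\end{claim}

\begin{proof}
Fix $s,t,\sigma$. Writing $\wedge$ for the minimum, define for $0\le j\le k$
\[
X_j=\sum_{x\in V}\Bigl(w_{j\wedge s}(x)\,w_{j\wedge t}(\sigma x)-\sum_{i=1}^{j\wedge s\wedge t}D_i(x)D_i(\sigma x)\Bigr).
\]
Then $X_0=n$ and
\[
X_j-X_{j-1}=\sum_{x\in V}\Bigl(\mathbf 1_{j\le s}\,D_j(x)\,w_{(j-1)\wedge t}(\sigma x)+\mathbf 1_{j\le t}\,w_{(j-1)\wedge s}(x)\,D_j(\sigma x)\Bigr).
\]
This has mean zero given the first $j-1$ steps, and it is $O(1)$ by~\eqref{increments}. By Lemma~\ref{azuma}, with probability $1-o(1)$ we have $|X_k-n|\le n^{2/3}$ for all $O(n^4)$ choices of $s,t,\sigma$.

It remains to bound the subtracted terms. By~\eqref{increments}, $\sum_i|D_i(x)D_i(y)|=O(1)$ for all $x,y$. If $x\not\sim y$, then each $Q_i$ misses $x$ or $y$, so~\eqref{increments} gives the better bound
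\[
\sum_i|D_i(x)D_i(y)|\le O(n^{-1/2})\sum_i\bigl(|D_i(x)|+|D_i(y)|\bigr)=O(n^{-1/2}).
\]
Taking $y=\sigma x$ and summing over $x$ proves~\eqref{key}.
\end{proof}

From now on, fix a run of the algorithm for which the conclusion of Claim~\ref{correlation} holds. The rest of the proof is deterministic.

\begin{claim}\label{few}
All but $O(n^{2/3})$ vertices $x$ satisfy $w_\tau(x)\le1/\delta$.
\end{claim}

\begin{proof}
Let $I=\{d+1,\dots,\tau\}$ and $g(x)=\sum_{i\in I}\bigl(w_{i-1}(v_i\circ x)-1\bigr)$. For $i,j\in I$, let $b_{ij}$ be the number of $x$ with $v_i\circ x\sim v_j\circ x$. Apply~\eqref{key} with $\sigma\colon y\mapsto v_j\circ(v_i\circ y)$, with $s\in\{0,i-1\}$ and with $t\in\{0,j-1\}$. Substituting $y=v_i\circ x$ and recalling that $w_0\equiv1$, we obtain
\[
\sum_{x\in V}\bigl(w_{i-1}(v_i\circ x)-1\bigr)\bigl(w_{j-1}(v_j\circ x)-1\bigr)=O(n^{2/3}+b_{ij}),
\]
as the four main terms cancel. Given $i$ and $x$, there are at most two vertices $z$ with $v_i\circ x\sim z$, and $v_j\circ x=z$ forces $v_j=x\circ z$. By the definition of $H$, no vertex equals $v_j$ for more than $\sqrt n$ indices $j\in I$. So $\sum_{i,j\in I}b_{ij}\le2n^{5/2}$, and summing over $i,j\in I$ gives
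\[
\sum_{x\in V}g(x)^2=O(n^{8/3}).
\]
Thus all but $O(n^{2/3})$ vertices $x$ have $g(x)\le\delta n/2$. Consider such an $x$ with $w_\tau(x)>0$. For $i\in I$, rule (B) and~\eqref{update} give
\[
\frac1{w_{i-1}(x)}-\frac1{w_i(x)}=\frac{p_i(x)}{w_{i-1}(x)}\le\frac{w_{i-1}(v_i\circ x)}{(1-\delta)n/2}.
\]
The numerators on the right sum to $|I|+g(x)\le k-d+\delta n/2\le(1-\alpha-2\delta)n/2$. Together with~\eqref{afterstars}, this yields
\[
\frac1{w_\tau(x)}\ge1-\alpha-\frac{1-\alpha-2\delta}{1-\delta}=\frac{(1+\alpha)\delta}{1-\delta}\ge\delta.\qedhere
\]
\end{proof}

Suppose that $\tau<k$, so the algorithm halts in step $\tau+1$, and let $v=v_{\tau+1}$. If $x\sim v\circ x$, then either $x=v$ or $\{x,v\circ x\}=Q_i$ for some $i$ with $v_i=v$. As $v\notin H$, there are at most $2\sqrt n+1$ such $x$. So~\eqref{key} gives
\[
\sum_{x\in V}w_\tau(x)\,w_\tau(v\circ x)=n+O(n^{2/3}).
\]
We obtain $2S_{\tau+1}$ from this sum by deleting the term $x=v$ and the non-zero terms in which $x$ or $v\circ x$ is unavailable. By Claim~\ref{few}, at most $|Z|+O(n^{2/3})=O(n^{0.9})$ vertices of positive weight are unavailable, and each term is $O(1)$. Hence $2S_{\tau+1}\ge n-O(n^{0.9})\ge(1-\delta)n$, so the algorithm does not halt in step $\tau+1$. This contradiction shows that $\tau=k$, and so $G$ contains a copy of $T$.\qed

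\medskip\noindent\textbf{Concluding remarks.}
It is remarked in~\cite{IKLM} that a modification of the proof there allows $\varepsilon$ to be polynomially small in $n$. The algorithm above works unchanged for $\varepsilon=n^{-1/40}$. Indeed, the proof of Lemma~\ref{stars} is unaffected, and with absolute implied constants the martingale in Claim~\ref{correlation} has increments $O(\delta^{-2})$, the error in~\eqref{key} is $O(n^{2/3}+\delta^{-2}|\{x:x\sim\sigma x\}|)$, and Claim~\ref{few} has $O(\delta^{-2}n^{2/3})$ exceptions. The loss in the last step is then $O(\delta^{-2}n^{0.9})=o(\delta n)$. We have not tried to optimise the exponent.

\begin{thebibliography}{9}

\bibitem{AAGH}
A.~Adamaszek, P.~Allen, C.~Grosu and J.~Hladk\'y,
Almost all trees are almost graceful,
arXiv:1608.01577.

\bibitem{AS}
N.~Alon and J.~H.~Spencer,
\emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ARS}
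A.~Arman, V.~R\"odl and M.~T.~Sales,
Every Steiner triple system contains an almost spanning $d$-ary hypertree,
arXiv:2105.10969.

\bibitem{BSVW}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc,
Online edge coloring is (nearly) as easy as offline,
\emph{Proceedings of STOC 2024}; arXiv:2402.18339.

\bibitem{BH}
D.~Bryant and D.~Horsley,
Steiner triple systems without parallel classes,
\emph{SIAM J. Discrete Math.} 29 (2015), 693--696.

\bibitem{ER}
B.~Elliott and V.~R\"odl,
Embedding hypertrees into Steiner triple systems,
\emph{J. Combin. Des.} 27 (2019), 82--105; arXiv:1804.08191.

\bibitem{HK}
J.~E.~Hopcroft and R.~M.~Karp,
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs,
\emph{SIAM J. Comput.} 2 (1973), 225--231.

\bibitem{IKLM}
S.~Im, J.~Kim, J.~Lee and A.~Methuku,
A proof of the Elliott--R\"odl conjecture on hypertrees in Steiner triple systems,
arXiv:2208.10370.

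\bibitem{MPS}
R.~Montgomery, A.~Pokrovskiy and B.~Sudakov,
Embedding rainbow trees with applications to graph labelling and decomposition,
\emph{J. Eur. Math. Soc.} 22 (2020), 3101--3132; arXiv:1803.03316.

\end{thebibliography}

\end{document}
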